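\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathrm{Max}}
\newcommand{\m}{\mathrm{Min}}
\DeclareMathOperator{\att}{Att}
\DeclareMathOperator{\val}{val}
\newcommand{\reach}{\mathrm{Reach}}
\newcommand{\vM}{V_{\M}}
\newcommand{\vm}{V_{\m}}
\newcommand{\vr}{V_{\mathrm{R}}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\target}{\circledcirc}
\newcommand{\PP}[2]{\mathbb{P}^{#1,#2}_{v}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Optimal Permutation Strategies by Stable Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a simple stochastic game, two players and chance move a pebble on a graph, and one player tries to reach a target. Gimbert and Horn proved that optimal strategies can be derived from a permutation of the random vertices, and obtained two algorithms from this fact.

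We give a short proof of their theorem and of the correctness of both algorithms. A \emph{certificate} is a permutation together with lower bounds on the values of the random vertices. One step of value iteration, followed by a stable sort, turns a certificate into a certificate. A maximal certificate is therefore a fixed point, and its permutation is optimal. The proof applies to non-stopping games and does not assume that optimal strategies exist.
\end{abstract}

\maketitle

\section*{Introduction}

A simple stochastic game (SSG) takes place on a finite directed graph. Each vertex belongs to player $\M$, to player $\m$, or to chance, and the owner of the current vertex decides along which edge a pebble moves next. Player $\M$ wins if the pebble arrives at a target $\target$. The value of a vertex is the winning probability that $\M$ can secure from it.

Both players have optimal positional strategies~\cite{LL69}, and the study of their computation goes back to Condon~\cite{Con92,Con93}. Gimbert and Horn~\cite{GH09} showed that it is enough to find a good ranking of the $k$ random vertices: $\M$ heads for the highest random vertex she can force, and $\m$ keeps her away from the higher ones. A ranking is good if it is \emph{self-consistent} (it agrees with the winning probabilities it produces) and \emph{live} (each random vertex has a chance of leading higher). Their permutation-enumeration and permutation-improvement algorithms both search for such a ranking. Algorithms with a better dependence on $k$ followed~\cite{DG11,IM12,ACS19}. Recent preprints treat the more general mean-payoff games, for fixed $k$~\cite{LXF26} and in quasipolynomial time~\cite{OAI26}.

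The difficulty of the theorem lies in the ties. Among random vertices of equal value, a bad order may send $\M$ round a cycle forever. The proof in~\cite{GH09} starts from the existence of optimal strategies, breaks the ties with the help of a history-dependent strategy for $\m$, and recovers the values by a martingale argument. The improvement algorithm needs a separate analysis, based on an infinite sequence of history-dependent strategies. Auger, Coucheney and Strozecki~\cite{ACS19} give another proof that an optimal order exists. They put the game in a form where $\M$ has a stopping strategy, attach an auxiliary game to each order, as Dai and Ge do~\cite{DG11}, and use Condon's optimality conditions and switching theorems. The general framework of~\cite{ABS21} covers permutation improvement in non-stopping games, again through sequences of history-dependent strategies.

In this paper we derive the theorem from two facts about \emph{certificates}, which are systems of lower bounds sorted by a permutation. First, the permutation strategy of $\M$ secures the bounds of a certificate (Proposition~\ref{prop:bound}). Second, if we update the bounds by one step of value iteration and sort again, \emph{leaving ties in their old order}, we still have a certificate (Proposition~\ref{prop:sort}). A maximal certificate then solves the game. The first fact also gives the correctness of the improvement algorithm in a few lines. We use no discounting, no auxiliary game in the existence proof, no martingale convergence and no history-dependent construction. Positional determinacy comes out as a consequence. The only external result is that one-player games are solvable in polynomial time, and it serves only to bound the cost of an improvement step.

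Several ingredients are borrowed. Permutation strategies, liveness, self-consistency, the two algorithms and the greedy procedure of Proposition~\ref{prop:greedy} are from~\cite{GH09}. Our operator $F$ is the one iterated by Ibsen-Jensen and Miltersen~\cite{IM12}. The idea of maximising a lower bound over all orders is that of~\cite{DG11,ACS19}. Taking a maximal subsolution is Perron's classical method, and Proposition~\ref{prop:bound} is a standard maximum principle. The closest precedent for the stable sort is in Chatterjee, de Alfaro and Henzinger~\cite[Section~4.2]{CdAH12}, who extract strategies from value iteration by recording when each state attained its current value. Our contribution is to express this as an invariant of permutations, which survives passage to the limit, and to base the whole proof on it.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:defs} defines the games and Section~\ref{sec:perm} the permutation strategies. Section~\ref{sec:enum} proves the main theorem and analyses the permutation-enumeration algorithm. Section~\ref{sec:improve} deals with the permutation-improvement algorithm.

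\section{Simple stochastic games}\label{sec:defs}

\subsection{Plays and strategies}
An SSG $G$ consists of a finite graph $(V,E)$ in which every vertex has a successor, a partition of $V$ into $\vM$, $\vm$, $\vr$ and $\{\target\}$, and a rational probability distribution $\delta(r)$ on the successors of each $r\in\vr$. The only edge out of $\target$ is a loop. The vertices of $\vr$ are \emph{random}, those of $\vM\cup\vm$ are \emph{controlled}, and $k=|\vr|$.

A \emph{play} is an infinite path. A \emph{strategy} $\sigma$ for $\M$ assigns to each finite path ending in $\vM$ a successor of its last vertex. It is \emph{positional} if it depends only on that vertex. A play is \emph{consistent} with $\sigma$ if it follows these choices. Strategies $\tau$ for $\m$ are defined in the same way.

\subsection{Measures and values}
An initial vertex $v$ and strategies $\sigma,\tau$ determine a random play $V_0V_1\dots$, whose law we denote by $\PP{\sigma}{\tau}$. Let $\reach$ be the event that it visits $\target$, and put
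\[
\val_\sigma(v)=\inf_\tau \PP{\sigma}{\tau}(\reach),\qquad \val(v)=\sup_\sigma\val_\sigma(v).
\]
Strategies $\sigma^*$ and $\tau^*$ are \emph{optimal} if, for all $v$, $\sigma$ and $\tau$,
\[
\PP{\sigma}{\tau^*}(\reach)\le\val(v)\le\PP{\sigma^*}{\tau}(\reach).
\]

\subsection{Positive games}
We call a game \emph{positive} if all its random vertices have positive value. The games of~\cite{GH09} are \emph{normalised}: only $\target$ has value $1$, and only one sink, which we may give to $\m$, has value $0$. Such games are positive. We assume positivity only where we say so.

\section{Permutation strategies}\label{sec:perm}

A \emph{permutation} $\f$ is a list $\f_1,\dots,\f_k$ of the random vertices, from lowest to highest. We set $\f_{k+1}=\target$.

\subsection{Attractors and regions}
For $X\subseteq\vr$, the \emph{attractor} $\att(X)$ is the least set that contains $X\cup\{\target\}$, every $\M$ vertex with a successor in the set, and every $\m$ vertex with all its successors in the set. It grows with $X$, and $\att(X)\cap\vr=X$.

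The \emph{index} $\f(v)$ of a vertex $v$ is the largest $i\in\{1,\dots,k+1\}$ such that $v\in\att(\{\f_i,\dots,\f_k\})$, or $0$ if there is none. Thus $\f(\f_i)=i$. The vertices of index $i$ form the \emph{region} $W_\f[i]$. By the definition of attractors,
\begin{equation}\label{eq:moves}
\text{no move of $\M$ raises the index, and no move of $\m$ lowers it.}
\end{equation}

\subsection{The $\f$-strategies}
The \emph{$\f$-strategies} are positional strategies $\sigma_\f$ and $\tau_\f$ such that:
\begin{enumerate}
\item[(S1)] their moves preserve the index;
\item[(S2)] every play that is consistent with $\sigma_\f$ and starts at a positive index visits $\vr\cup\{\target\}$.
\end{enumerate}
The attracting and trapping strategies of~\cite{GH09} have these properties. Our results hold for any such choice, made once for each $\f$.

As noted in~\cite{IM12}, one backward search finds the regions and the strategies in time $O(|E|)$. For $i=k+1,\dots,1$, mark $\f_i$ and close the marked set under the two attractor rules, keeping a counter of unmarked successors at each $\m$ vertex. Stage $i$ marks exactly $W_\f[i]$. From a marked controlled vertex, move to the successor that triggered its marking. From an unmarked one, move to an unmarked successor. This gives (S1). It also gives (S2), since from a marked controlled vertex every move consistent with $\sigma_\f$ leads to a vertex marked earlier.

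\subsection{Valuations and $\f$-values}
A \emph{valuation} is a map $x:\vr\to[0,1]$. Valuations are compared pointwise. We extend $x$ to all vertices, and define a new valuation $Fx$, by
\[
\hat x(v)=\max_{X\subseteq\vr\,:\,v\in\att(X)}\ \min_{r\in X}x(r),
\qquad
Fx(r)=\sum_{w\in V}\delta(r)(w)\,\hat x(w),
\]
where $\min\emptyset=1$ and $\max\emptyset=0$. Thus $\hat x(v)$ is what $\M$ can secure if the game stops at the first random vertex $r$ with payoff $x(r)$, as in~\cite{AHMS08}. The map $F$ is monotone and continuous, and for $0<c\le1$,
\begin{equation}\label{eq:level}
\hat x(v)\ge c\iff v\in\att(\{r\mid x(r)\ge c\}).
\end{equation}
We say that $\f$ \emph{sorts} $x$ if $x(\f_1)\le\dots\le x(\f_k)$. In that case each set $\{r\mid x(r)\ge c\}$ is a final segment of $\f$, so \eqref{eq:level} shows that
\begin{equation}\label{eq:sorted}
\hat x \text{ equals } 0,\,x(\f_1),\dots,x(\f_k),\,1 \text{ on } W_\f[0],\dots,W_\f[k+1] \text{ respectively.}
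\end{equation}
In particular, $\hat x$ is then a non-decreasing function of the index.

The \emph{$\f$-values} are $\phi_\f(v)=\PP{\sigma_\f}{\tau_\f}(\reach)$. By (S1) and (S2), the two $\f$-strategies lead from $W_\f[i]$ to $\f_i$ if $i\ge1$, and never leave $W_\f[0]$. Hence $\phi_\f$ is constant on each region, equal to $0$ on $W_\f[0]$ and to $1$ on $W_\f[k+1]$.

\section{The permutation-enumeration algorithm}\label{sec:enum}

This section proves the main theorem of Gimbert and Horn, together with its algorithmic form.

\begin{thm}[{\cite[Theorem~3.1]{GH09}}]\label{thm:main}
Every SSG has a permutation $\f$ whose strategies $\sigma_\f$ and $\tau_\f$ are optimal.
\end{thm}

\subsection{Liveness, self-consistency and certificates}

\begin{defi}
A permutation $\f$ is \emph{live at} $r\in\vr$ if $\delta(r)(w)>0$ for some $w$ with $\f(w)>\f(r)$, that is, for some $w$ in the attractor of the random vertices above $r$. It is \emph{live} if it is live at every random vertex. It is \emph{self-consistent} if $\phi_\f(\f_1)\le\dots\le\phi_\f(\f_k)$.
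\end{defi}

\begin{defi}
A \emph{certificate} is a pair $(\f,x)$ of a permutation and a valuation such that:
\begin{enumerate}
\item[(C1)] $\f$ sorts $x$;
\item[(C2)] $x\le Fx$;
\item[(C3)] $\f$ is live at every $r$ with $x(r)>0$.
\end{enumerate}
It is \emph{tight} if $x=Fx$.
\end{defi}

\begin{algorithm}[ht]
\KwIn{A positive SSG.}
\ForAll{permutations $\f$}{
  \If{$\f$ is live and self-consistent}{\Return $\sigma_\f$ and $\tau_\f$\;}
}
\caption{Permutation enumeration.}\label{alg:enum}
\end{algorithm}

\begin{thm}[{\cite[Theorem~3.4]{GH09}}]\label{thm:enum}
The strategies of any live and self-consistent permutation are optimal, and every positive SSG has such a permutation. Thus Algorithm~\ref{alg:enum} terminates with optimal strategies. It can be implemented with $O(k!\cdot|E|)$ operations, where an arithmetic operation on rationals of polynomial length counts as one.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:enum}]
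Lemma~\ref{lem:exists} provides a tight certificate $(\f,x)$. By Lemma~\ref{lem:correct}(a), the $\f$-strategies are optimal, $\f$ is self-consistent and $x=\val$ on $\vr$. In a positive game, (C3) then says that $\f$ is live. Conversely, every live and self-consistent permutation is optimal by parts (b) and (a) of the same lemma. The operations are counted in Section~\ref{sec:time}.
\end{proof}

\subsection{Correctness}
We first show that a certificate is a guarantee for $\M$.

\begin{prop}\label{prop:bound}
If $(\f,x)$ is a certificate, then $\hat x\le\val_{\sigma_\f}$.
\end{prop}

\begin{proof}
Write $y=\val_{\sigma_\f}$. Suppose that $\mu=\max(\hat x-y)$ is positive, and let $M$ be the set of vertices where it is attained. Then $\target\notin M$, and $\hat x>0$ on $M$, so the vertices of $M$ have positive index. We condition on the first move.
\begin{itemize}
\item If $v\in M$ is controlled, some move $v\to w$ consistent with $\sigma_\f$ has $y(w)\le y(v)$. By (S1) and \eqref{eq:moves}, it does not lower the index, so $\hat x(w)\ge\hat x(v)$. Hence $w\in M$.
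\item If $r\in M$ is random, then $y(r)\ge\sum_w\delta(r)(w)\,y(w)$. With (C2), this gives $\mu\le\sum_w\delta(r)(w)\,(\hat x(w)-y(w))$. Hence $w\in M$ whenever $\delta(r)(w)>0$.
\end{itemize}
Start from a vertex of highest index in $M$ and follow the moves of the first item. By (S2) they lead to a random vertex $r\in M$, still of highest index. Since $x(r)>0$, the permutation is live at $r$. The second item then puts a vertex of higher index in $M$, a contradiction.
\end{proof}

\begin{lem}\label{lem:correct}
\textup{(a)} If $(\f,x)$ is a tight certificate, then $\sigma_\f$ and $\tau_\f$ are optimal and $\hat x=\val=\phi_\f$. In particular, $\f$ is self-consistent.

\textup{(b)} If $\f$ is live and self-consistent, and $x$ is the restriction of $\phi_\f$ to $\vr$, then $(\f,x)$ is a tight certificate.
\end{lem}

\begin{proof}
(a) Let $\m$ play $\tau_\f$ against any $\sigma$. Controlled moves do not raise the index, so they do not raise $\hat x$. Random moves preserve $\hat x$ on average, since $x=Fx$. Therefore
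\[
\PP{\sigma}{\tau_\f}(V_n=\target)\le\mathbb{E}^{\sigma,\tau_\f}_v[\hat x(V_n)]\le\hat x(v)
\]
for every $n$. Letting $n$ grow and using Proposition~\ref{prop:bound}, we get
\[
\PP{\sigma}{\tau_\f}(\reach)\le\hat x(v)\le\PP{\sigma_\f}{\tau}(\reach)
\]
for all $v$, $\sigma$ and $\tau$, which proves the claim.

(b) Conditions (C1) and (C3) hold by hypothesis. Since $\phi_\f$ is constant on regions, \eqref{eq:sorted} gives $\hat x=\phi_\f$. Conditioning on the first move gives $x=Fx$.
\end{proof}

\subsection{Termination}
It remains to find a tight certificate. The next proposition is the key step.

\begin{prop}[Stable sorting]\label{prop:sort}
Let $(\f,x)$ be a certificate. Let $\g$ be the permutation that sorts $Fx$ and breaks ties according to $\f$. Then $(\g,Fx)$ is a certificate.
\end{prop}

\begin{proof}
Condition (C1) holds by construction, and (C2) follows by applying $F$ to $x\le Fx$. For (C3), take $r$ with $c=Fx(r)>0$, and let
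\[
X=\{s\in\vr\mid \f(s)>\f(r)\text{ and }x(s)\ge c\}.
\]
Each $s\in X$ has $Fx(s)\ge x(s)\ge Fx(r)$ and is above $r$ in $\f$, so it is above $r$ in $\g$. It thus suffices to find $w\in\att(X)$ with $\delta(r)(w)>0$. Recall that $x(r)\le c$.

If $x(r)=c$, then $X$ consists of all the random vertices above $r$ in $\f$, and $w$ exists because $\f$ is live at $r$.

If $x(r)<c$, then $X=\{s\mid x(s)\ge c\}$. As $c$ is the average of $\hat x$ under $\delta(r)$, some $w$ with $\delta(r)(w)>0$ has $\hat x(w)\ge c$. It lies in $\att(X)$ by~\eqref{eq:level}.
\end{proof}

\begin{lem}\label{lem:exists}
Every SSG has a tight certificate.
\end{lem}

\begin{proof}
For each $\f$, conditions (C1)--(C3) define a closed subset of $[0,1]^{\vr}$ that contains $0$; note that (C3) just forces certain coordinates to vanish. So some certificate $(\f,x)$ maximises $\sum_r x(r)$ among all certificates. We have $x\le Fx$, and $Fx$ belongs to a certificate by Proposition~\ref{prop:sort}. Hence $x=Fx$.
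\end{proof}

A small example shows the tie-breaking rule at work. Let $\M$ choose between two random vertices $a$ and $b$, where $a$ returns the pebble to her, and $b$ tosses a fair coin between $\target$ and a losing sink. Both have value $\frac12$, but $\M$ never wins if she ranks $a$ above $b$. Starting from $x=0$, the map $F$ raises $b$ to $\frac12$ one step before $a$, and the stable sort then keeps $b$ on top.

\subsection{Running time}\label{sec:time}
The values $x_i=\phi_\f(\f_i)$ satisfy
\begin{equation}\label{eq:system}
x_0=0,\qquad x_{k+1}=1,\qquad x_i=\sum_{w}\delta(\f_i)(w)\,x_{\f(w)}\quad(1\le i\le k).
\end{equation}
For a live $\f$ the solution is unique. Otherwise, take the largest $i$ at which two solutions differ most in absolute value, and liveness at $\f_i$ yields a larger one. Each permutation thus costs $O(|E|)$ operations and one linear system with $k$ unknowns.

This is the accounting of~\cite{GH09}, where the system is charged $O(k^3|\delta|)$ and $|\delta|$ is the bit-length of the probabilities. The total is stated there as $O(k!\cdot(|E|+|\delta|))$, without the polynomial factor in $k$. We now remove that factor from the number of arithmetic operations, by sharing work between permutations. (The bit complexity retains a polynomial factor.)

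For $X\subseteq\vr$, let $c_X$ be the column with entries $\mathbf 1_X(r)-\delta(r)(\att(X))$ for $r\in\vr$, followed by a $1$. All these columns are computed in $O(2^k|E|)$ operations. Put $X_i=\{\f_i,\dots,\f_k\}$ and $d_i=x_i-x_{i-1}$. Since $x_{\f(w)}=\sum_i d_i\,\mathbf 1_{\att(X_i)}(w)$, system~\eqref{eq:system} becomes
\[
\sum_{i=1}^{k+1}d_i\,c_{X_i}=(0,\dots,0,1)^{\mathsf T}.
\]
The permutation is live if and only if $c_{X_{i+1}}(\f_i)\neq0$ for $1\le i\le k$. In that case the $k+1$ columns are independent, and $\f$ is self-consistent if and only if $d\ge0$.

Enumerate the permutations depth-first, choosing $\f_k$, then $\f_{k-1}$, and so on, and perform Gauss--Jordan elimination along each branch. At a node where the set $X$ has been placed and $m$ vertices remain, pivot on $c_X$. Update only the right-hand side and the $2^m$ columns $c_Y$ with $Y\supseteq X$. If there is no pivot, the branch contains no live permutation and is dropped. At a leaf, read off $d$ and make the two tests. There are at most $k!/m!$ nodes with $m$ vertices remaining, and each costs $O((k+1)2^m)$. As $\sum_m 2^m/m!$ converges, the total is
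\[
O\bigl(2^k|E|+(k+1)\,k!\bigr)=O(k!\cdot|E|).
\]
All entries are quotients of minors of the initial table, so they have polynomial length.

\section{The permutation-improvement algorithm}\label{sec:improve}

\subsection{The improvement policy}
For a positional strategy $\sigma$, let $G[\sigma]$ be the game in which each $\M$ vertex keeps only the edge chosen by $\sigma$. Its value is $\val_\sigma$. The second algorithm of Gimbert and Horn solves a sequence of such one-player games.

\begin{algorithm}[ht]
\KwIn{A positive SSG $G$.}
choose a live permutation $\f$\;
\While{$\f$ is not self-consistent in $G$}{
  $\f\leftarrow$ any permutation that is live and self-consistent in $G[\sigma_\f]$\;
}
\Return $\sigma_\f$ and $\tau_\f$\;
\caption{Permutation improvement.}\label{alg:improve}
\end{algorithm}

\begin{thm}[{\cite[Theorem~4.1]{GH09}}]\label{thm:improve}
Algorithm~\ref{alg:improve} returns optimal strategies after at most $k!$ improvement steps, each of which can be performed in polynomial time.
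\end{thm}

\begin{proof}
While $\f$ is live in $G$, the game $G[\sigma_\f]$ is positive by Proposition~\ref{prop:positive}. The next permutation therefore exists by Theorem~\ref{thm:enum}, and it is live in $G$ by Lemma~\ref{lem:progress}. So the output is live and self-consistent, hence optimal. By Lemma~\ref{lem:progress} again, the vectors $\val_{\sigma_\f}$ increase strictly along the permutations that fail the test. These permutations are thus distinct, and there are at most $k!$ steps.

The values of an SSG in which $\M$ has no choice can be computed in polynomial time by linear programming~\cite{Con92,Con93}. Proposition~\ref{prop:greedy} turns them into the next permutation, and also supplies the first one. The test requires solving~\eqref{eq:system}.
\end{proof}

\subsection{Soundness}

\begin{prop}\label{prop:positive}
If $\f$ is live in $G$, then $G[\sigma_\f]$ is positive.
\end{prop}

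\begin{proof}
Let $\alpha$ be the least non-zero transition probability, and put $x(\f_i)=\alpha^{k+1-i}$. Then $\f$ sorts $x$, and liveness gives $Fx(\f_i)\ge\alpha\cdot\alpha^{k-i}=x(\f_i)$. So $(\f,x)$ is a certificate, and Proposition~\ref{prop:bound} gives $\val_{\sigma_\f}\ge x>0$ on $\vr$.
\end{proof}

\begin{prop}\label{prop:greedy}
In a positive game, a live permutation can be found in polynomial time. Given the values, so can a live and self-consistent one.
\end{prop}

\begin{proof}
Build $\g$ from the top. If $X\ne\vr$ is the set already placed, place next a random vertex $r\notin X$ such that $\delta(r)(\att(X))>0$ and, if the values are given, such that $r$ has the greatest value in $\vr\setminus X$.

To see that $r$ exists, take a tight certificate $(\h,x)$. Then $x=\val$ on $\vr$, so $\h$ is live, and the highest vertex of $\vr\setminus X$ in $\h$ meets both conditions. The permutation $\g$ is live by construction. If the values were used, it also sorts $x$. Then $(\g,x)$ is a tight certificate, and $\g$ is self-consistent by Lemma~\ref{lem:correct}(a).
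\end{proof}

\subsection{Termination}

\begin{lem}\label{lem:progress}
Let $\sigma$ be positional and let $\g$ be live and self-consistent in $H=G[\sigma]$. Then $\g$ is live in $G$, and its strategy $\sigma_\g$ in $G$ satisfies $\val_\sigma\le\val_{\sigma_\g}$. If the two vectors are equal, then $\g$ is self-consistent in $G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:correct}, the game $H$ has a tight certificate $(\g,x)$ with $\hat x^H=\val_\sigma$, where superscripts indicate the game. Attractors in $G$ contain those in $H$. Hence $\g$ is live in $G$, $\hat x^H\le\hat x^G$, and $x=F^Hx\le F^Gx$. So $(\g,x)$ is a certificate of $G$, and Proposition~\ref{prop:bound} gives
\[
\val_\sigma=\hat x^H\le\hat x^G\le\val_{\sigma_\g}.
\]
If the two ends are equal, then $\hat x^H=\hat x^G$, so $x=F^Gx$. The certificate is then tight in $G$, and Lemma~\ref{lem:correct}(a) applies.
\end{proof}

\section*{Conclusion}
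Certificates account for the results of Gimbert and Horn in a uniform way. They survive a step of value iteration followed by a stable sort, which yields an optimal permutation. They also survive when $\M$ is given more edges, which yields the improvement algorithm. The argument does not lower the bound of $k!$ on the number of improvement steps, and says nothing on whether that number is polynomial.

\end{document}
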